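\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\calclayout

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\bu}{{\scriptscriptstyle\bullet}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\modl}{\text{\textup{\textsf{--mod}}}}
\newcommand{\rop}{{\mathrm{op}}}
\newcommand{\boZ}{\mathbb Z}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Abelian categories perpendicular to a cyclic module]
{Abelian categories perpendicular \\ to a cyclic module}
\author{Claude}
\date{Autonomous unpublished manuscript}

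\begin{abstract}
 By a theorem of Positselski, the exactly embedded right perpendicular
subcategories to sets of modules or module morphisms are, up to
equivalence, the locally presentable abelian categories with
a projective generator, and the embedding can be chosen to preserve
all the Ext groups.
 We give a short proof of this theorem.
 It rests on two facts: an infinite copower of an object is isomorphic
to an infinite copower of itself, and the simultaneous vanishing of all
the Ext groups survives direct limits in the first argument.
 The proof also shows that one cyclic module of projective dimension
at most~$1$ is always sufficient to define the subcategory.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

\subsection{{}}
 Let $\sE$ be a set of left modules over an associative ring~$R$.
 The modules $M$ such that $\Hom_R(E,M)=0=\Ext^1_R(E,M)$ for all
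$E\in\sE$ form the \emph{right perpendicular subcategory} to~$\sE$.
 Geigle and Lenzing showed that this category is abelian, with an exact
inclusion functor, if the modules from $\sE$ have projective dimension
at most~$1$ \cite[Proposition~1.1]{GL}.
 A standard example is the category of Ext-$p$-complete abelian groups,
which is perpendicular to $\boZ[p^{-1}]$.

\subsection{{}}
 Positselski~\cite{Pper} determined which abelian categories occur as
exactly embedded right perpendicular subcategories.
 He considered several variants of this notion, for sets of modules and
for sets of morphisms.
 For each variant, the answer is the class of locally presentable
abelian categories with a projective
generator~\cite[Corollary~4.11]{Pper}.
 These categories are also known as the categories of models of additive
algebraic theories of bounded arity (see~\cite[Section~6]{PS}), but we
will not need this description.

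 The substantial part of the theorem is the construction of
an embedding.
 Let $\sB$ be such a category, and let $P$ be
a $\lambda^+$-presentable projective generator of~$\sB$.
 Put $Q=P^{(\lambda)}$ and $S=\Hom_\sB(Q,Q)^\rop$.
 According to~\cite[Theorem~4.10]{Pper}, the generator $Q$ is
\emph{good}, which means that the functor
$$
 \Theta=\Hom_\sB(Q,{-})\colon\sB\rarrow S\modl
$$
induces isomorphisms on $\Ext^i$ for all $i\ge0$.
 From this it is deduced that the image of $\Theta$ is a perpendicular
subcategory, and that $\Theta$ is fully faithful on the bounded above
derived categories~\cite[Corollary~4.9 and Proposition~4.8]{Pper}.

\subsection{{}}
 The only earlier proof known to us is the one
in~\cite[Section~6]{Pper}.
 It has three stages.
 First, $\Theta$ is shown to be fully faithful by viewing the objects of
$\sB$ as sets with infinitary operations.
 This is a result of Positselski and
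\v S\v tov\'\i\v cek~\cite[Theorem~6.10]{PS}, with a nonadditive
predecessor due to Isbell~\cite{Isb}.
 Second, a theory of $\kappa$-flat modules is developed, including
an analogue of the Govorov--Lazard theorem and several closure
properties.
 Third, this theory is applied to the left derived functors of the left
adjoint to~$\Theta$, and their vanishing on the image of $\Theta$ is
translated into a statement about Ext by means of derived categories.

\subsection{{}}
 We replace the three stages by one argument, which treats $\Hom$ and
the higher Ext together.
 The failure of $\Theta$ to preserve copowers is measured by
the cokernels $E_X$ of the natural maps
$S^{(X)}\rarrow\Theta(Q^{(X)})$, and the task is to show that
$$
 \Ext^i_S(E_X,\Theta(C))=0
 \qquad\text{for all $C\in\sB$ and $i\ge0$.}
$$
 For $X=\lambda$ this is immediate from the isomorphism
$Q^{(\lambda)}\simeq Q$.
 For a bigger set $X$, the module $E_X$ is a direct limit of copies of
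$E=E_\lambda$.
 The vanishing of $\Ext^1$ alone need not pass to a direct limit in
the first argument, but the vanishing in all degrees does.

 The same argument identifies the image of $\Theta$ with the right
perpendicular subcategory to the single module $E$, which is cyclic and
has projective dimension at most~$1$.
 In~\cite[Section~0.6]{Pper}, modules of projective dimension at
most~$1$ are described as ``not enough''.
 It turns out that they do suffice if one considers the subcategories
up to equivalence and allows the ring to vary.

\subsection{{}}
 Several ingredients are borrowed.
 The choice of $Q$ and the presentation of $\Theta(Q^{(X)})$ as
a direct limit of copies of $S$ come from~\cite[Section~6]{PS}
and~\cite[Section~6]{Pper}.
 The modules $E_X$, a passage to the limit for the functor $\Hom$, and
the two-step presentation by which we find the essential image appear in
the proof of~\cite[Theorem~4.6]{Pper}, where $\Theta$ is assumed to be
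fully faithful from the start.
 Lemma~\ref{limit-lemma} is known: it follows from the spectral
sequence for the Ext from a direct limit~\cite[Th\'eor\`eme~4.2]{Jen}.
 We include a direct proof.
 What is new here is the observation that this lemma, applied to
the quotient modules $E_X$, proves both the full-and-faithfulness and
the comparison of Ext.

\subsection{{}}
 Section~\ref{limits-secn} contains the lemma on direct limits, and
Section~\ref{embedding-secn} the embedding theorem.
 In Section~\ref{derived-secn} we pass to the bounded above derived
categories.
 In Section~\ref{classes-secn} we collect the routine implications which
complete the classification.
 Apart from elementary homological algebra, the only result we quote is
the reflection theorem of Ad\'amek and Rosick\'y.
 As in~\cite{Pper}, it is used to show that a perpendicular subcategory
is reflective and locally presentable; it plays no role in
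the construction of the embedding.

\subsection{{}}
 Rings are associative and unital, and $R\modl$ is the category of all
left $R$-modules.
 The coproduct of a family of copies of an object $A$ indexed by a set
$X$ is denoted by~$A^{(X)}$.
 Regular cardinals are infinite, and $\lambda^+$ is the successor of
a cardinal~$\lambda$.
 For a regular cardinal~$\kappa$, an object $A$ is
\emph{$\kappa$-presentable} if $\Hom(A,{-})$ preserves
$\kappa$-filtered colimits.
 A locally presentable category is cocomplete, and each of its objects
is $\kappa$-presentable for all large enough~$\kappa$
\,\cite[Chapter~1]{AR}.

\Section{Perpendicularity and Direct Limits} \label{limits-secn}

 Given left modules $N$ and $M$ over a ring $R$, let us write
$$
 N\perp M \qquad\text{if\quad $\Ext^i_R(N,M)=0$ \ for all $i\ge0$.}
$$
 It is essential that $i=0$ is included.
 For a fixed $M$, the class of all $N$ with $N\perp M$ is closed under
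direct sums.
 The next lemma extends this to direct limits.

\begin{lem} \label{limit-lemma}
 Let $N=\varinjlim_{\alpha\in I}N_\alpha$ be the direct limit of
a system of $R$-modules over a directed poset~$I$.
 If $N_\alpha\perp M$ for all $\alpha\in I$, then $N\perp M$.
\end{lem}

\begin{proof}
 For every $\beta\in I$, the transition maps define a short exact
sequence
$$
 0\rarrow K_\beta\rarrow\bigoplus\nolimits_{\alpha\le\beta}N_\alpha
 \rarrow N_\beta\rarrow0.
$$
 The surjection is the identity on the summand $N_\beta$.
 Hence $K_\beta\simeq\bigoplus_{\alpha<\beta}N_\alpha$, and so
$K_\beta\perp M$.
 These sequences form a direct system in~$\beta$, with the inclusions
as the maps between the middle terms.
 Its direct limit is an exact sequence
$$
 0\rarrow K\rarrow\bigoplus\nolimits_{\alpha\in I}N_\alpha
 \rarrow N\rarrow0, \qquad K=\varinjlim\nolimits_\beta K_\beta.
$$
 Therefore $\Hom_R(N,M)=0$ and $\Ext^{i+1}_R(N,M)\simeq\Ext^i_R(K,M)$
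for $i\ge0$.
 But the system $(K_\beta)$ again satisfies the assumption of the lemma.
 So $\Ext^i_R(N,M)=0$ follows by induction on~$i$, carried out for all
such systems at once.
\end{proof}

\Section{The Embedding Theorem} \label{embedding-secn}

 In this section and the next one, $\sB$ is a cocomplete abelian
category, $\lambda$~is an infinite cardinal, and $P$ is
a $\lambda^+$-presentable projective generator of~$\sB$.
 We put
$$
 Q=P^{(\lambda)}, \qquad S=\Hom_\sB(Q,Q)^\rop, \qquad
 \Theta=\Hom_\sB(Q,{-})\colon\sB\rarrow S\modl.
$$
 The object $Q$ is a projective generator, so $\Theta$ is exact.
 Moreover, $\Theta$ preserves $\lambda^+$-filtered colimits, because
$\Theta(C)=\Hom_\sB(P,C)^\lambda$ and such colimits of sets commute with
products of $\lambda$~factors.

\begin{thm} \label{embedding-thm}
\textup{(a)} The functor\/ $\Theta$ induces isomorphisms
$$
 \Ext^i_\sB(B,C)\simeq\Ext^i_S(\Theta(B),\Theta(C))
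$$
for all $B$, $C\in\sB$ and $i\ge0$.
 In particular, it is fully faithful. \par
\textup{(b)} There is a cyclic $S$-module $E$ of projective dimension
at most\/~$1$ such that the essential image of\/ $\Theta$ consists of
the modules $M$ with\/ $\Hom_S(E,M)=0=\Ext^1_S(E,M)$, or equivalently,
with $E\perp M$.
\end{thm}

 For a set $X$, the coproduct injections $\iota_x\colon Q\rarrow Q^{(X)}$
are elements of the module $\Theta(Q^{(X)})$.
 Let $\theta_X\colon S^{(X)}\rarrow\Theta(Q^{(X)})$ be the module
morphism taking the basis element~$x$ to~$\iota_x$.
 It is injective, since the coefficients of a finite sum
$\sum_x\iota_x\circ s_x$ are recovered by composing with the projections
$Q^{(X)}\rarrow Q$.
 Define the module $E_X$ by the exact sequence
\begin{equation} \label{defect-sequence}
 0\rarrow S^{(X)}\overset{\theta_X}\rarrow\Theta(Q^{(X)})
 \rarrow E_X\rarrow0,
\end{equation}
and put $E=E_\lambda$.
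 For any object $C\in\sB$, consider the two maps
\begin{equation} \label{two-maps}
 \Hom_\sB(Q^{(X)},C)\overset{\Theta}\rarrow
 \Hom_S(\Theta(Q^{(X)}),\Theta(C))\overset{\theta_X^*}\rarrow
 \Hom_S(S^{(X)},\Theta(C)).
\end{equation}
 The last group is $\Hom_\sB(Q,C)^X$, and the composition takes~$f$ to
$(f\circ\iota_x)_{x\in X}$.
 So the composition is bijective.
 Thus, \emph{if one of the two maps in~\eqref{two-maps} is bijective,
then so is the other}.

\begin{lem} \label{key-lemma}
\textup{(a)} The module $E$ is cyclic of projective dimension at
most\/~$1$, and $E\perp\Theta(C)$ for all $C\in\sB$. \par
\textup{(b)} Let $M$ be an $S$-module with $E\perp M$, and let $X$ be
a set of cardinality at least~$\lambda$.
 Then every morphism $S^{(X)}\rarrow M$ extends uniquely
along\/~$\theta_X$, and\/ $\Ext^i_S(\Theta(Q^{(X)}),M)=0$ for $i>0$.
\end{lem}

\begin{proof}
 Part~(a): we have $Q^{(\lambda)}\simeq P^{(\lambda\times\lambda)}
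\simeq Q$, and $\Theta(Q)=S$.
 So for $X=\lambda$ the sequence~\eqref{defect-sequence} is a free
resolution $0\rarrow S^{(\lambda)}\rarrow S\rarrow E\rarrow0$.
 The first map in~\eqref{two-maps} becomes the tautological bijection
$\Hom_\sB(Q,C)\simeq\Hom_S(S,\Theta(C))$.
 Hence the second one is bijective, too.
 Its kernel and cokernel are $\Hom_S(E,\Theta(C))$ and
$\Ext^1_S(E,\Theta(C))$.

 Part~(b): the subsets $Z\subset X$ of cardinality exactly~$\lambda$ form
a $\lambda^+$-directed poset, and their union is~$X$.
 Hence $S^{(X)}=\varinjlim_Z S^{(Z)}$ and
$Q^{(X)}=\varinjlim_Z Q^{(Z)}$.
 The functor $\Theta$ preserves the latter colimit, so
$E_X=\varinjlim_Z E_Z$.
 Every $E_Z$ is isomorphic to~$E$.
 By Lemma~\ref{limit-lemma}, we have $E_X\perp M$.
 Both assertions now follow from the long exact sequence of
$\Ext^*_S({-},M)$ associated with~\eqref{defect-sequence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embedding-thm}]
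 Part~(a): choose a projective resolution $L_\bu\rarrow B$ whose terms
have the form $Q^{(X)}$ with $|X|\ge\lambda$.
 By Lemma~\ref{key-lemma}(a), we can apply Lemma~\ref{key-lemma}(b)
to $M=\Theta(C)$.
 It shows that the second map in~\eqref{two-maps} is bijective for
such sets~$X$.
 Hence so is the first one, and $\Theta$ induces an isomorphism of
complexes
$$
 \Hom_\sB(L_\bu,C)\simeq\Hom_S(\Theta(L_\bu),\Theta(C)).
$$
 The left-hand side computes $\Ext^*_\sB(B,C)$.
 The right-hand side computes $\Ext^*_S(\Theta(B),\Theta(C))$, because
$\Theta(L_\bu)$ is a resolution of $\Theta(B)$ whose terms are acyclic
for the functor $\Hom_S({-},\Theta(C))$, by the same lemma.

 Part~(b): in view of Lemma~\ref{key-lemma}(a), it remains to show that
every module $M$ with $E\perp M$ lies in the essential image.
 Choose a surjection $S^{(X)}\rarrow M$ with $|X|\ge\lambda$.
 By Lemma~\ref{key-lemma}(b), it extends to a surjection
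$\Theta(Q^{(X)})\rarrow M$.
 The kernel $K$ of the latter satisfies $E\perp K$, by the long exact
sequence of $\Ext^*_S(E,{-})$.
 Repeating the construction for~$K$, we obtain an exact sequence
$$
 \Theta(Q^{(Y)})\rarrow\Theta(Q^{(X)})\rarrow M\rarrow0.
$$
 By part~(a), its first map is $\Theta(f)$ for a morphism~$f$ in~$\sB$.
 Since $\Theta$ is exact, $M\simeq\Theta(\coker f)$.
\end{proof}

\begin{rem}
 The image of $\Theta$ can be described without Ext.
 Fix a decomposition of $Q$ into a coproduct of $\lambda$~copies of~$Q$,
and let $e_z\in S$, \,$z\in\lambda$, be the projectors onto
the summands.
 Then $E\simeq S/\bigoplus_z Se_z$.
 So a module $M$ belongs to the essential image of $\Theta$ if and only
if the map
$$
 M\rarrow\prod\nolimits_{z\in\lambda}e_zM, \qquad
 m\longmapsto(e_zm)_{z\in\lambda},
$$
is bijective.
\end{rem}

\Section{Bounded Above Derived Categories} \label{derived-secn}

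 Here we derive the triangulated form of
Theorem~\ref{embedding-thm}(a).
 The argument is standard (cf.~\cite[Propositions~4.8 and~6.5]{Pper}),
and the result is not used in Section~\ref{classes-secn}.

\begin{cor}
 The functor\/ $\sD^-(\sB)\rarrow\sD^-(S\modl)$ induced by\/ $\Theta$
is fully faithful.
\end{cor}

\begin{proof}
 Represent a given object of $\sD^-(\sB)$ by a bounded above complex
of projective objects~$L^\bu$.
 Choose a quasi-isomorphism $q\colon F^\bu\rarrow\Theta(L^\bu)$, where
$F^\bu$ is a bounded above complex of free $S$-modules.
 Morphisms from $L^\bu$ and from $F^\bu$ in the derived categories are
homotopy classes of chain maps.
 So it suffices to show that the composition
\begin{equation} \label{derived-maps}
 \Hom_\sB(L^\bu,C^\bu)\overset{\Theta}\rarrow
 \Hom_S(\Theta(L^\bu),\Theta(C^\bu))\overset{q^*}\rarrow
 \Hom_S(F^\bu,\Theta(C^\bu))
\end{equation}
is a quasi-isomorphism for every complex $C^\bu$ in~$\sB$.

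 Suppose first that $C^\bu=C$ is a single object.
 By Theorem~\ref{embedding-thm}(a), the first map is an isomorphism, and
the modules $\Theta(L^n)$ are acyclic for $\Hom_S({-},\Theta(C))$.
 The cone of~$q$ is then a bounded above exact complex of modules acyclic
for this functor, so it stays exact after the functor is applied.
 Thus $q^*$ is a quasi-isomorphism.

 In general, the natural isomorphisms
$\Hom_\sB(Q^{(X)},C)\simeq\Hom_S(S^{(X)},\Theta(C))$ and the Yoneda
lemma turn $F^\bu$ into a bounded above complex $G^\bu$ of copowers of
$Q$ such that
$\Hom_\sB(G^\bu,C^\bu)\simeq\Hom_S(F^\bu,\Theta(C^\bu))$, naturally
in~$C^\bu$.
 Let $p\colon G^\bu\rarrow L^\bu$ be the chain map corresponding to~$q$.
 By naturality, \eqref{derived-maps}~is identified with
the precomposition with~$p$.
 So we only need to check that the cone $K^\bu$ of~$p$ is contractible.

 We have seen that $\Hom_\sB(K^\bu,C)$ is exact for every object~$C$.
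 Take $C=\coker(K^{n-1}\to K^n)$.
 The projection $K^n\rarrow C$ is a cocycle, hence a coboundary; that is,
it factorizes through the differential $K^n\rarrow K^{n+1}$.
 Thus $K^\bu$ is exact at~$K^n$, for every~$n$.
 Being a bounded above exact complex of projective objects, it is
contractible.
\end{proof}

\Section{The Classes of Abelian Categories} \label{classes-secn}

 It remains to compare the variants of the notion of a perpendicular
subcategory.
 The definitions are those of~\cite[Section~4]{Pper}, and the formal
arguments below are essentially the ones given there.

 Let $\sB\subset R\modl$ be a full subcategory closed under
isomorphisms.
 It is \emph{exactly embedded} if it is closed under finite direct sums,
kernels, and cokernels; then $\sB$ is abelian and the inclusion is exact.
 It is \emph{accessibly embedded} if it is closed under
$\kappa$-filtered colimits for some regular cardinal~$\kappa$.

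 One calls $\sB$ \emph{right\/ $0$-perpendicular} to a set of morphisms
$\sF$ if it consists of all the modules $M$ such that $\Hom_R(f,M)$ is
bijective for every $f\in\sF$.
 For $1\le n\le\infty$, one calls $\sB$ \emph{right $n$-perpendicular}
to a set of modules $\sE$ if it consists of all the modules $M$ such
that $\Hom_R(E,M)=0=\Ext^1_R(E,M)$ for every $E\in\sE$, and if, in
addition, $\Ext^i_R(E,M)=0$ for all $E\in\sE$, \,$M\in\sB$, and all
integers $i\le n$.

\begin{lem} \label{formal-lemma}
 Let\/ $\sB\subset R\modl$ be right $n$-perpendicular to a set of
modules\/~$\sE$, where $1\le n\le\infty$.  Then \par
\textup{(a)} $\sB$ is right\/ $0$-perpendicular to a set of
morphisms; \par
\textup{(b)} if $n\ge2$, then\/ $\sB$ is exactly embedded.
\end{lem}

\begin{proof}
 Part~(a): present each $E\in\sE$ as the cokernel of an injective
morphism~$f_E$ into a free module.
 The kernel and the cokernel of $\Hom_R(f_E,M)$ are $\Hom_R(E,M)$ and
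$\Ext^1_R(E,M)$.
 So $\sB$ is right $0$-perpendicular to the set of all~$f_E$.

 Part~(b): clearly, $\sB$ is closed under finite direct sums.
 Let $M\rarrow M'$ be a morphism in $\sB$ with kernel $K$, image $I$,
and cokernel~$C$, and let $E\in\sE$.
 There are no nonzero morphisms from $E$ to the submodules $K\subset M$
and $I\subset M'$.
 Now the long exact sequences of Ext give, in turn,
\begin{itemize}
\item $\Ext^1_R(E,K)\simeq\Hom_R(E,I)=0$, so $K\in\sB$;
\item $\Ext^1_R(E,I)\simeq\Ext^2_R(E,K)=0$, so $I\in\sB$;
\item $\Ext^i_R(E,C)\simeq\Ext^{i+1}_R(E,I)=0$ for $i=0$,~$1$, so
$C\in\sB$. \qedhere
\end{itemize}
\end{proof}

 We will use the reflection theorem~\cite[Theorem and
Corollary~2.48]{AR} in the following form: \emph{a full subcategory of
$R\modl$ closed under limits and $\kappa$-filtered colimits, for
a regular cardinal~$\kappa$, is reflective and locally presentable}.

\begin{thm} \label{classes-thm}
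 Fix\/ $0\le n\le\infty$.
 For a category\/ $\sB$, the following conditions are equivalent: \par
\textup{(a)} $\sB$ is a locally presentable abelian category with
a projective generator; \par
\textup{(b)} $\sB$ is equivalent to the right perpendicular subcategory
to one cyclic module of projective dimension at most\/~$1$ over some
ring; \par
\textup{(c)} $\sB$ is equivalent to an exactly embedded right
$n$-perpendicular subcategory to a set of modules (of morphisms, if
$n=0$) over some ring; \par
\textup{(d)} $\sB$ is equivalent to an exactly and accessibly embedded
full subcategory, closed under products, in the category of modules
over some ring. \par
 For $n\ge2$, the words ``exactly embedded'' can be omitted
from~\textup{(c)}.
\end{thm}

\begin{proof}
 (a)~$\Longrightarrow$~(b): a projective generator of $\sB$ is
$\lambda^+$-presentable for some infinite cardinal~$\lambda$, so
Theorem~\ref{embedding-thm} applies.

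 (b)~$\Longrightarrow$~(c): such a subcategory is right
$n$-perpendicular for all $1\le n\le\infty$.
 By Lemma~\ref{formal-lemma}, it is also right $0$-perpendicular to
a set of morphisms and exactly embedded.

 (c)~$\Longrightarrow$~(d): by Lemma~\ref{formal-lemma}(a), we can assume
that $\sB$ is right $0$-perpendicular to a set of morphisms~$\sF$.
 Choose~$\kappa$ so that the domains and codomains of all $f\in\sF$ are
$\kappa$-presentable.
 The functors corepresented by these modules preserve products and
$\kappa$-filtered colimits, so $\sB$ is closed under both.

 (d)~$\Longrightarrow$~(a): the subcategory $\sB\subset R\modl$ is
abelian.
 It is closed under products and kernels, hence under all limits.
 By the reflection theorem, it is locally presentable and reflective.
 Let $P\in\sB$ be the reflection of the module~$R$.
 Then $\Hom_\sB(P,{-})\simeq\Hom_R(R,{-})$ is the forgetful functor from
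$\sB$ to abelian groups, which is exact and faithful.
 So $P$ is a projective generator.

 The last assertion is Lemma~\ref{formal-lemma}(b).
\end{proof}

\begin{rem}
 If Vop\v enka's principle holds, then every full subcategory of $R\modl$
closed under limits is reflective and locally
presentable~\cite[Corollary~6.24]{AR}.
 The proof of (d)~$\Longrightarrow$~(a) then needs no accessibility
assumption.
 So in this case, as noted in~\cite[Section~4]{Pper}, one can allow
proper classes of modules or morphisms in~(c) and omit the word
``accessibly'' from~(d).
\end{rem}

\bigskip
\end{document}
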